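\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title[Sharp critical mass]{\bf Sharp critical mass in the energy supercritical Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground states of the cubic focusing Gross--Pitaevskii equation with a harmonic potential approach a singular solution of finite mass as their amplitude grows. We prove that in dimensions $d\geq 13$ this mass is a sharp threshold for the time evolution. Every radial solution of larger mass blows up in finite time, forward and backward, whatever its energy and shape. No radial solution of the critical mass is global. A radial solution of nearly critical mass that does not blow up stays close to the singular solution on time average. The proof is based on a virial identity with a concave and subharmonic weight, which is constructed from the linearization at the singular solution. We also show that a finite critical mass exists in every dimension $d\geq 6$.
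\end{abstract}

\maketitle

\section{Introduction}

We consider the cubic focusing Gross--Pitaevskii equation with a harmonic potential,
\begin{equation}\label{GP}
i\partial_t w=-\Delta w+|x|^2w-|w|^2w,\qquad x\in\R^d,
\end{equation}
which is energy supercritical for $d\geq5$. Its conserved mass and energy are
\begin{equation*}
M(w)=\int_{\R^d}|w|^2dx,\qquad
E(w)=\int_{\R^d}\Big(|\nabla w|^2+|x|^2|w|^2-\frac12|w|^4\Big)dx.
\end{equation*}
We fix an integer $s>d/2$ and work in the algebra $\Sigma^s:=\{w\in H^s(\R^d):|x|^sw\in L^2(\R^d)\}$. By the usual contraction argument, each initial datum in $\Sigma^s$ generates a unique maximal solution $w\in C((T_-,T_+),\Sigma^s)$. It depends continuously on the datum, and it is radial or Schwartz if the datum is. If $T_\pm$ is finite, then $\|w(t)\|_{L^\infty}$ is unbounded as $t\to T_\pm$, and we say that $w$ \emph{blows up}. If $(T_-,T_+)=\R$, we say that $w$ is \emph{global}.

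The simplest global solutions are the standing waves $e^{-i\lambda t}u(r)$, $r=|x|$, where
\begin{equation}\label{stat}
u''(r)+\frac{d-1}{r}u'(r)+(\lambda-r^2)u(r)+u(r)^3=0.
\end{equation}
A bounded solution of \eqref{stat} which decreases monotonically to zero is called a \emph{ground state}. By Theorem 1.1 in \cite{BFPS}, for every $b>0$ there is a ground state $\uu_b$ with $\uu_b(0)=b$ and with some $\lambda=\lambda(b)\in(d-4,d)$. As $b\to\infty$, the ground states approach a \emph{limiting singular solution} $\uu_\infty$ \cite{SKW}, which behaves like $\sqrt{d-3}/r$ at the origin (see Proposition \ref{prop-limit}). Its mass is finite, and we denote it by
\begin{equation*}
M_\infty:=M(\uu_\infty).
\end{equation*}

The analysis in \cite{BFPS} distinguishes the oscillatory case $5\leq d\leq12$ from the monotone case $d\geq13$, as in the classical work \cite{JL}. In the monotone case, Pelinovsky and Sobieszek \cite{PS} proved, under two nondegeneracy assumptions, that $\uu_b$ and $\uu_\infty$ have the same Morse index for large $b$. The index of $\uu_\infty$ was then shown in \cite{PWW} to be one for $d\geq16$ and at most two for $13\leq d\leq15$. The computations in \cite{PS} indicate that $M(\uu_b)$ increases to $M_\infty$, so that the ground states pass the Vakhitov--Kolokolov stability test. These works concern the stationary equation. The usual way to draw conclusions about \eqref{GP} from them requires well-posedness in the energy space, which is not available in the supercritical case.

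\emph{The purpose of this work is to show that the end point of the ground state family is a sharp threshold for the time evolution.} The following theorem is the main result.

\begin{theorem}\label{thm-main}
Fix $d\geq13$ and let $w$ be a radial solution of \eqref{GP}.
\begin{itemize}
\item[(i)] If $M(w)>M_\infty$, then both $T_-$ and $T_+$ are finite.
\item[(ii)] If $M(w)=M_\infty$, then at least one of $T_-$ and $T_+$ is finite.
\item[(iii)] The ground states satisfy $M(\uu_b)<M_\infty$, and $M(\uu_b)\to M_\infty$ as $b\to\infty$.
\end{itemize}
Thus, $M_\infty$ is the supremum of the masses of global radial solutions, and it is not attained.
\end{theorem}

\begin{remark}
Nothing is assumed about the energy, the variance, or the amplitude of $w$. The classical blow-up criteria \cite{Carles,Glassey,OT} require negative energy, the sharp criteria of \cite{KM,Zhang} apply below the level of a variational ground state, and the criteria of \cite{DR,Lushnikov} allow large energy but restrict the variance. In the supercritical case, special blow-up solutions of the equation without a potential are constructed in \cite{Li,MRR}. We are not aware of an earlier sharp condition on the mass alone that forces blow-up in a nonlinear Schr\"odinger equation.
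\end{remark}

\begin{remark}
The role of $M_\infty$ is opposite to that of the threshold in the mass-critical equation \cite{Weinstein}, below which all solutions are global. Equation \eqref{GP} has blow-up solutions of every positive mass, since the energy can be made negative by concentration. The number $M_\infty$ is the largest mass that the trap can hold, in the sense of the Chandrasekhar limit for stars. Lemma \ref{lem-bounds} gives the explicit estimate
$$
M_\infty<(d-3)\,\pi^{d/2}\sum_{j\geq1}j^{-d/2}.
$$
\end{remark}

Theorem \ref{thm-main} shows that no stability statement for the ground states can be uniform in $b$. Indeed, for every $\varepsilon>0$, the solution with the datum $(1+\varepsilon)\uu_b$ blows up if $b$ is large. On the other hand, a solution of nearly critical mass which does not blow up must remain near the large ground states for most of the time.

\begin{theorem}\label{thm-rigid}
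Fix $d\geq13$ and $R>0$, and let $B_R$ be the ball $\{|x|<R\}$. There exists $C>0$, depending only on $d$ and $R$, such that every radial solution of \eqref{GP} with $T_+=\infty$ satisfies
\begin{equation*}
\limsup_{T\to\infty}\frac1T\int_0^T\inf_{\vartheta\in\R}\|w(t)-e^{i\vartheta}\uu_\infty\|_{H^1(B_R)}^2\,dt\leq C\,\big(M_\infty-M(w)\big).
\end{equation*}
\end{theorem}

The existence of some critical mass is much easier to prove and is not restricted to the monotone case.

\begin{theorem}\label{thm-finite}
For every $d\geq6$, there exists $M_d<\infty$ such that both $T_-$ and $T_+$ are finite for every radial solution of \eqref{GP} with $M(w)>M_d$.
\end{theorem}

\begin{remark}
We do not identify the optimal value of $M_d$ for $6\leq d\leq12$. In these dimensions the exponents \eqref{kappa} below are complex and our construction fails. Radial symmetry is essential in the proofs of all three theorems.
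\end{remark}

Let us explain the strategy of the proof. The virial identity with a radial weight $\psi$ contains the terms $4\psi''|\partial_rw|^2$ and $-\Delta\psi\,|w|^4$. One usually takes $\psi$ close to $r^2$ and controls these terms by the energy. We take instead a weight with $\psi''<0$ and $\Delta\psi>0$, so that both terms have the same sign and the energy is not needed. The weight $\psi=r$ of Lin and Strauss \cite{LS} is a borderline member of this class, and it gives Theorem \ref{thm-finite}. To obtain the sharp constant, we construct a weight for which
\begin{equation}\label{identity}
\frac{d^2}{dt^2}\int_{\R^d}\psi|w|^2dx=M_\infty-M(w)-\mathcal R(w),
\end{equation}
where
\begin{equation}\label{remainder}
\mathcal R(w):=\int_{\R^d}\Big(-4\psi''\,\uu_\infty^2\Big|\partial_r\frac{w}{\uu_\infty}\Big|^2+\Delta\psi\,\big(|w|^2-\uu_\infty^2\big)^2\Big)dx.
\end{equation}
The weight is found from the linear equation
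\begin{equation*}
\mathcal L_\infty\Big(\frac{\nabla\cdot(\uu_\infty^2\nabla\psi)}{\uu_\infty}\Big)=-\uu_\infty,\qquad
\mathcal L_\infty:=-\Delta+r^2-\lambda_\infty-3\uu_\infty^2,
\end{equation*}
where $\lambda_\infty$ is the frequency of $\uu_\infty$. The main work is to prove that this weight is concave and subharmonic on the whole half-line. For this we need that $\mathcal L_\infty$ has Morse index one and that $\uu_\infty$ satisfies the Vakhitov--Kolokolov condition. We derive both facts, in the form in which they are used, from pointwise bounds on $\uu_\infty$. The nondegeneracy assumptions of \cite{BFPS,PS} are not needed.

Testing against a solution of a linearized equation and then using convexity is a familiar method for parabolic and elliptic problems. See \cite{Kaplan} for blow-up and \cite{BV} for the extremality of stable singular solutions. Here we apply this idea to the density $|w|^2$.

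The article is organized as follows. Section \ref{sec-prel} collects preliminary results. Section \ref{sec-bounds} contains the bounds on the singular solution. Section \ref{sec-linear} deals with the linearized equation, and Section \ref{sec-weight} with the weight. Theorems \ref{thm-main}, \ref{thm-rigid}, and \ref{thm-finite} are proven in Section \ref{sec-proofs}.

\section{Preliminary results}\label{sec-prel}

The following proposition is essentially contained in \cite{SKW}. We prove it in Appendix \ref{app} in order to make clear that uniqueness of the singular solution is not assumed.

\begin{proposition}\label{prop-limit}
Fix $d\geq5$. Every sequence of ground states $\uu_b$ with $b\to\infty$ has a subsequence along which $\lambda(b)\to\lambda_\infty\in[d-4,d]$ and $\uu_b\to\uu_\infty$ in $L^2(\R^d)$. The limit is a positive nonincreasing solution of \eqref{stat} on $(0,\infty)$ with $\lambda=\lambda_\infty$. It satisfies
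\begin{equation}\label{origin}
r\uu_\infty(r)\to\sqrt{d-3},\qquad r\,(r\uu_\infty)'(r)\to0\qquad\text{as }r\to0,
\end{equation}
and $\uu_\infty,\uu_\infty'=\mathcal O(re^{-r^2/4})$ as $r\to\infty$.
\end{proposition}

We fix any such limit $\uu_\infty$. It will be seen in Section \ref{sec-proofs} that $M_\infty$ does not depend on this choice if $d\geq13$.

Next, we state the virial identity for the weights that we need.

\begin{lemma}\label{lem-virial}
Fix $d\geq6$ and $\beta\in[0,d-4)$. Let $\psi\in C^4(0,\infty)$ satisfy, for $0\leq j\leq4$, the bounds $\psi^{(j)}=\mathcal O(r^{-\beta-j})$ as $r\to0$ and $\psi^{(j)}=\mathcal O(r^4)$ as $r\to\infty$. For every radial solution of \eqref{GP}, the function $I(t):=\int_{\R^d}\psi|w|^2dx$ is $C^2$ and
\begin{equation}\label{virial}
I''(t)=\int_{\R^d}\Big(4\psi''|\partial_rw|^2-(\Delta^2\psi+4r\psi')|w|^2-\Delta\psi\,|w|^4\Big)dx.
\end{equation}
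\end{lemma}

\begin{proof}
For Schwartz solutions and smooth compactly supported weights, this is the standard computation (see, e.g., \cite{OT}; the potential contributes the term $4r\psi'$). Our weight belongs to $W^{4,1}_{\rm loc}(\R^d)$ and grows polynomially, so \eqref{virial} follows for Schwartz solutions by approximating $\psi$. If $w\in\Sigma^s$, then $w\in L^\infty$, $\nabla w\in L^d$, and $|x|^3w,|x|^2\nabla w\in L^2$. Hence, $I$ and the right-hand side of \eqref{virial} are continuous on $\Sigma^s$, and the general case follows by approximating the initial datum.
\end{proof}

The following observation is used several times.

\begin{lemma}\label{lem-cross}
Let $f$ be a $C^1$ function on an open interval which tends to zero at both ends. Assume that $f'=\mu h$, where $\mu>0$ and $h$ is nonincreasing and not identically zero. Then $f>0$.
\end{lemma}

\begin{proof}
The function $h$ must take both signs. Hence, $f$ first increases strictly, is then possibly constant, and finally decreases strictly.
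\end{proof}

\section{Bounds on the limiting singular solution}\label{sec-bounds}

In Sections \ref{sec-bounds}--\ref{sec-weight}, we fix $d\geq13$ and write
$$
u:=\uu_\infty,\quad \lambda:=\lambda_\infty,\quad k:=d-4\geq9,\quad \ell:=d-3,\quad \nu:=d-\lambda\in[0,4].
$$
A dot denotes the derivative in the Emden--Fowler variable $\tau=\log r$, and a prime denotes the derivative in $r$. We set
\begin{equation*}
\rho:=r^2,\quad V:=\lambda\rho-\rho^2,\quad y:=r^2u^2,\quad q:=-\frac{ru'}{u},\quad \theta:=q-1,\quad X:=q-\rho.
\end{equation*}
Equation \eqref{stat} becomes the autonomous system
\begin{equation}\label{system}
\dot\theta=\theta^2-k\theta+y-\ell+V,\qquad \dot y=-2\theta y,\qquad \dot\rho=2\rho,
\end{equation}
whose first equation can also be written as
\begin{equation}\label{eqX}
\dot X=X^2-(d-2-2\rho)X+y-\nu\rho.
\end{equation}
By \eqref{origin}, the orbit $(\theta,y,\rho)$ tends to the equilibrium $(0,\ell,0)$ as $\tau\to-\infty$. The eigenvalues at this equilibrium are $2$ and the roots $\kappa_\pm$ of $\kappa^2+k\kappa+2\ell=0$. Evaluating this polynomial at $-2$ and $-4$ shows that
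\begin{equation}\label{kappa}
\kappa_-<-4\leq\kappa_+<-2,\qquad \kappa_++\kappa_-=-k.
\end{equation}
Thus, the orbit lies on the one-dimensional unstable manifold, and $\theta$ and $y$ are analytic in $\rho$ near $\rho=0$. Substitution into \eqref{system} gives
\begin{equation}\label{series}
\theta=a\rho+a_2\rho^2+\mathcal O(\rho^3),\qquad
y=\ell\Big(1-a\rho+\frac{a^2-a_2}{2}\rho^2\Big)+\mathcal O(\rho^3),
\end{equation}
where
$$
a=\frac{\lambda}{2k+3}\in\Big[\frac37,\frac{13}{21}\Big],\qquad a_2=\frac{a^2}{3}-\frac{2}{3k+9}\in(-a^2,a^2).
$$

We also need the Wronskians of $u$ with $e^{-\rho/2}$ and with $r^{-1}e^{-\rho/2}$. With $\mu_j:=r^{d-2-j}e^{-\rho/2}u$, equation \eqref{eqX} yields
\begin{equation}\label{wronsk}
\frac{d}{d\tau}(\mu_0X)=\mu_0\rho\,(u^2-\nu),\qquad
\frac{d}{d\tau}\big(\mu_1(1-X)\big)=\mu_1\rho\Big(\frac{\ell-y}{\rho}+\nu-2\Big).
\end{equation}
Both $\mu_0X$ and $\mu_1(1-X)$ tend to zero as $\tau\to\pm\infty$.

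\begin{lemma}\label{lem-monotone}
We have $X>0$, $\theta>0$, and $y>\ell(1-\theta)$ for all $r>0$. The functions $y$ and $qy$ are strictly decreasing, and hence less than $\ell$.
\end{lemma}

\begin{proof}
Since $u$ is nonincreasing, the first identity in \eqref{wronsk} and Lemma \ref{lem-cross} give $X>0$. Define
\begin{align*}
F_1&:=y-\ell(1-\theta), & F_2&:=2\theta(1+\theta)-\dot\theta,\\
F_3&:=\ell-qy, & F_4&:=\dot\theta-2\theta(1-\theta).
\end{align*}
Differentiating the first equation in \eqref{system}, using $\dot V=2V-2\rho^2$, and eliminating $V$, we get
$$
\ddot\theta=(2\theta+2-k)\dot\theta+2F_3+2k\theta-2\theta^2-2\rho^2.
$$
Together with $F_3=\ell\theta^2-qF_1$, this gives
\begin{equation}\label{coop}
\begin{aligned}
\dot F_1&=-2\theta F_1+\ell F_4,\\
\dot F_2&=-(k+2\theta)F_2+2qF_1+4q\theta^2+2\rho^2,\\
\dot F_3&=yF_2,\\
\dot F_4&=-(k-6\theta)F_4+2F_3+2\big[(k+5-6\theta)\theta^2-\rho^2\big].
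\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{boot}
0<\theta<\rho\quad\text{and}\quad F_1,F_2,F_3,F_4>0\qquad\text{for }0<\rho\leq2.
\end{equation}
By \eqref{series}, this holds for small $\rho$, since each $F_j$ is to leading order a positive multiple of $(a^2\pm a_2)\rho^2$. Suppose that \eqref{boot} fails for the first time at some $\rho_*\leq2$.

We check that the square bracket in \eqref{coop} is positive for $\rho<\rho_*$. If $\theta\leq\frac23$, then $F_1,F_2>0$ give
$$
(k-2)\rho\leq V=\dot\theta-\theta^2+k\theta+\ell-y<(2k+4)\theta,
$$
so that $\rho^2<(\frac{22}{7})^2\theta^2<10\,\theta^2\leq(k+5-6\theta)\theta^2$. If $\frac23\leq\theta<2$, then $(14-6\theta)\theta^2\geq\frac{40}{9}>\rho^2$.

Consequently, each $F_j$ satisfies $\dot F_j\geq-CF_j$ for $\rho<\rho_*$ and cannot vanish at $\rho_*$. The same is true of $\theta$, because $F_4>0$. The remaining possibility is that $\theta=\rho$ at $\rho_*$, that is, $X$ reaches the value $1$ from below. However, \eqref{eqX} and $F_3>0$ then give
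$$
\dot X=y-\ell+(2-\nu)\rho<-\frac{\ell\rho}{1+\rho}+2\rho<0.
$$
This contradiction proves \eqref{boot}.

For $\rho\geq2$, we have $\theta>1$ because $X>0$. Hence, $F_1>0$ there, and \eqref{coop} shows that $F_2$ remains positive. Finally, $\dot y=-2\theta y<0$ and $\frac{d}{d\tau}(qy)=-yF_2<0$.
\end{proof}

The following lemma turns this monotonicity into explicit bounds.

\begin{lemma}\label{lem-bounds}
We have $\nu\leq\frac12$ and, for all $r>0$,
\begin{equation}\label{bounds}
\frac y\ell<X<1,\qquad u^2<\frac{\ell}{e^\rho-1},
\end{equation}
\begin{equation}\label{qdot}
y+\frac32\rho-(d-2-2\rho)_+<\dot q<4\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y:=y/\ell$ and $Z:=(1-Y)/\rho$. Then $\dot Z=-2(1-qY)/\rho<0$, and so $Z<a<\frac23$. The second identity in \eqref{wronsk} and Lemma \ref{lem-cross} give $X<1$.

By \eqref{system} and \eqref{eqX}, the bounded function $\delta:=X-Y$ satisfies
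$$
\dot\delta+(d-2-2\rho-X-3Y)\,\delta=\rho\,\big[Y(4-3Z)-\nu\big].
$$
The integrating factor of this equation tends to zero as $\tau\to\pm\infty$. Since $1-Y<\theta$ by Lemma \ref{lem-monotone}, we have $1-qY<\theta(1-Y)=\theta\rho Z$. Therefore,
$$
\frac{d}{d\tau}\big[Y(4-3Z)\big]=-2\theta Y(4-3Z)+\frac{6Y(1-qY)}{\rho}<4\theta Y(3Z-2)<0,
$$
and Lemma \ref{lem-cross} gives $\delta>0$. It follows that
$$
\frac{d}{d\rho}\Big(\frac\rho Y\Big)=\frac{X+\rho}{Y}>1+\frac\rho Y.
$$
Integration from $\rho=0$ yields $\rho/Y>e^\rho-1$, which completes the proof of \eqref{bounds}.

By the first identity in \eqref{wronsk}, $\nu$ is the average of $u^2$ with respect to the measure $(re^{\rho/2}u)\,r^{d-2}e^{-\rho}dr$. The factor $re^{\rho/2}u$ is increasing because $X<1$, and $u^2<\ell/(q\rho)<\ell\rho^{-2}$. Since $\rho^{-2}$ is decreasing, Chebyshev's integral inequality gives
$$
\nu\leq\ell\,\frac{\int_0^\infty r^{d-6}e^{-r^2}dr}{\int_0^\infty r^{d-2}e^{-r^2}dr}=\frac{4}{d-5}\leq\frac12.
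$$

Finally, $\dot q=y+X^2-(d-2-2\rho)X+(2-\nu)\rho$ by \eqref{eqX}. The lower bound in \eqref{qdot} follows from $0<X<1$ and $\nu\leq\frac12$. The upper bound follows from $X<1$ and $y+X^2<(\ell+1)X=(d-2)X$.
\end{proof}

We end this section with the properties of three coefficients that appear later. Let
\begin{equation*}
m:=r^{d-1}u^2,\qquad \alpha:=\frac{m'}{m}=\frac{d-1-2q}{r}.
\end{equation*}
The definition of $\alpha$ and equation \eqref{stat} give
\begin{equation}\label{alpha}
\alpha u^2=(u^2)'+\frac{d-1}{r}u^2,\qquad
2\alpha'+\alpha^2=\frac{(d-1)\ell}{r^2}+4(r^2-\lambda-u^2).
\end{equation}
We define
\begin{equation}\label{coeffs}
\begin{aligned}
A&:=\alpha''+\alpha\alpha'+2\alpha u^2=4r+\frac{d-1}{r^3}(2y-\ell),\\
B&:=-3\alpha'-2u^2=\frac{3\ell-6\theta+6\dot q-2y}{r^2},\\
U&:=3q-2(d-1)+\frac Vq,
\end{aligned}
\end{equation}
where the second expression for $A$ follows from \eqref{alpha}.

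\begin{lemma}\label{lem-coeffs}
The function $r^4A'$ is strictly increasing, $B$ is positive, and $\dot U>0$ wherever $U>0$.
\end{lemma}

\begin{proof}
We have $r^4A'=4\rho^2+(d-1)(3\ell-2y-4qy)$, which is increasing by Lemma \ref{lem-monotone}.

By \eqref{alpha} and Lemma \ref{lem-monotone},
$$
\frac{r^3(mB)'}{m}=3(d-1)\ell-2(d-1)y-4qy-12\rho^2>k^2-1-12\rho^2.
$$
Since $k\geq9$, the right-hand side is positive for $\rho\leq(k+3)/5$. As $mB\to0$ at the origin, $B>0$ in this range. For $\rho\geq(k+3)/5$, we use \eqref{qdot} and $\theta<\rho$ to get
$$
r^2B>3\ell+3\rho-6(k+2-2\rho)_+\geq0.
$$

If $\rho\leq d$, then $\rho<q<\rho+1$ gives $U<2\rho-d+5$. Hence, $U>0$ implies $\rho>(d-5)/2\geq4$. At such points $\dot q>\frac32\rho-3>0$ and $V/q^2\leq(\lambda/\rho-1)_+<3$. Therefore,
$$
\dot U=\Big(3-\frac{V}{q^2}\Big)\dot q+\frac{2\rho(\lambda-2\rho)}{q}
$$
is positive if $2\rho\leq\lambda$. If $2\rho>\lambda$, then $2\rho>d-2$, so that $\dot q>\frac32\rho$ and
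$$
\dot U>\frac32\min\{4\rho-\lambda,\,3\rho\}-(4\rho-2\lambda)>0.
$$
This proves the last assertion.
\end{proof}

\section{Solutions of the linearized equation}\label{sec-linear}

Here we study the equation $\mathcal L_\infty(u\zeta)=-cu$ with $c\in\{0,1\}$, that is,
\begin{equation}\label{eqzeta}
\zeta''+\alpha\zeta'+2u^2\zeta=c.
\end{equation}
In the variable $\tau$, it reads $\ddot\zeta+(k-2\theta)\dot\zeta+2y\zeta=c\rho$. The origin is a regular singular point. The homogeneous equation has solutions asymptotic to $r^{\kappa_-}$ and to $r^{\kappa_+}$, and the inhomogeneous equation has a solution of size $\mathcal O(r^2)$. These expansions can be differentiated. In particular, every solution satisfies $m\zeta'=\mathcal O(r^{-\kappa_+})\to0$ as $r\to0$.

As $r\to\infty$, we have $\alpha=-2r+\mathcal O(r^{-1})$, so that $m(r)^{-1}\int_r^\infty m=\mathcal O(r^{-1})$. For large $r$ and any constant $c_0$, the integral equation
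\begin{equation*}
\zeta(r)=c_0-c\int_1^r\frac{1}{m(r')}\int_{r'}^\infty m\,dr''dr'-\int_r^\infty\frac{2}{m(r')}\int_{r'}^\infty mu^2\zeta\,dr''dr'
\end{equation*}
is solved by contraction among the functions of size $\mathcal O(\log r)$. We call the resulting solutions of \eqref{eqzeta} \emph{admissible}. They satisfy $\zeta=\mathcal O(\log r)$ and $\zeta'=\mathcal O(r^{-1})$. If $c=0$, then $\zeta\to c_0$ and $\zeta'=\mathcal O(u^2)$. Multiplying \eqref{eqzeta} by $m$ and integrating, we find for every admissible solution that
\begin{equation}\label{flux}
2\int_0^\infty mu^2\zeta\,dr=c\int_0^\infty m\,dr.
\end{equation}

The first lemma shows that $\mathcal L_\infty$ is positive on each side of the radius $r_1:=\sqrt{d/2}$.

\begin{lemma}\label{lem-nodal}
Let $(r_-,r_+)$ be a subinterval of $(0,r_1)$ or of $(r_1,\infty)$. Equation \eqref{eqzeta} has no solution which is positive on $(r_-,r_+)$ and satisfies both of the following conditions:
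\begin{itemize}
\item $\zeta(r_-)=0$ if $r_->0$, and $\zeta=\mathcal O(r^{\kappa_+})$ as $r\to0$ if $r_-=0$;
\item $\zeta(r_+)=0$ if $r_+<\infty$, and $\zeta$ is admissible if $r_+=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find a function $\chi_*=e^{-\rho/2}\phi(\rho)>0$ with $\mathcal L_\infty\chi_*>0$ on each of the two intervals. We have
$$
\mathcal L_\infty\chi_*=e^{-\rho/2}\big[\mathcal D\phi+(\nu-3u^2)\phi\big],\qquad
\mathcal D\phi:=-4\rho\,\phi_{\rho\rho}-(2d-4\rho)\phi_\rho .
$$
For $r>r_1$, we take $\phi=\rho-d/2$. Then $\mathcal D\phi=4\phi$, whereas $3u^2<3\ell/(e^{d/2}-1)<4$.

For $r<r_1$, we set $\sigma:=2\rho/d\in(0,1)$ and take
$$
\phi=\sigma^{-5/2}(1-\sigma)\exp\Big(5\sigma-\frac54\sigma^2\Big),\qquad
G:=-\frac{\rho\phi_\rho}{\phi}=\frac52(1-\sigma)^2+\frac{\sigma}{1-\sigma}.
$$
Then
$$
\frac{\rho\,\mathcal D\phi}{\phi}=4\Big(\sigma G_\sigma-G^2-G+\frac d2(1-\sigma)G\Big)=P_0+(d-13)P_1,
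$$
where
$$
P_0:=30-89\sigma+75\sigma^2+35\sigma^3-25\sigma^4,\qquad P_1:=2\sigma+5(1-\sigma)^3.
$$
Let $z:=13\sigma/2\leq\rho$ and $H:=z/(e^z-1)$. Since $H$ is decreasing in $z$, \eqref{bounds} gives $3\rho u^2<\big(30+3(d-13)\big)H$. Hence, it suffices to check that $P_0\geq30H$ and $P_1\geq3H$.

If $\sigma\leq\frac25$, we use $H\leq1-\frac z2+\frac{z^2}{12}$ and obtain
\begin{align*}
P_0-30H&\geq\sigma\Big(\frac{17}{2}-\frac{245}{8}\sigma+35\sigma^2-25\sigma^3\Big),\\
P_1-3H&\geq2-\frac{13}{4}\sigma+\frac{71}{16}\sigma^2-5\sigma^3>0.
\end{align*}
The cubic polynomial in the first line is decreasing and equals $\frac14$ at $\sigma=\frac25$, so it is positive too. If $\frac25\leq\sigma<1$, then $H\leq2.6/(e^{2.6}-1)<0.21$ and $35\sigma-25\sigma^2\geq10$. Therefore,
$$
P_0\geq30-89\sigma+85\sigma^2\geq30-\frac{89^2}{340}>6.7>30H,\qquad P_1\geq0.8>3H.
$$

Suppose now that $\zeta$ exists, and let $\chi:=u\zeta$, so that $\mathcal L_\infty\chi\leq0$. The Wronskian $W:=r^{d-1}(\chi_*\chi'-\chi\chi_*')$ satisfies
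$$
W'=r^{d-1}\big(\chi\,\mathcal L_\infty\chi_*-\chi_*\mathcal L_\infty\chi\big)>0\qquad\text{on }(r_-,r_+).
$$
If $r_->0$, then $W(r_-)\geq0$. If $r_-=0$, then $W=\mathcal O(r^{d-8+\kappa_+})\to0$ as $r\to0$, by \eqref{kappa}. If $r_+<\infty$, then $W(r_+)\leq0$. If $r_+=\infty$, then $W\to0$ as $r\to\infty$. In every case this contradicts $W'>0$.
\end{proof}

The next lemma is the form in which we use that $\mathcal L_\infty$ has Morse index one.

\begin{lemma}\label{lem-zeta0}
Let $\zeta_0$ be the admissible solution with $c=0$ and $c_0=-1$. Then $\zeta_0'<0$ on $(0,\infty)$, $\zeta_0\sim K_0r^{\kappa_-}$ as $r\to0$ with $K_0>0$, and $\int_0^\infty m\zeta_0\,dr<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-nodal} applied to $\pm\zeta_0$, the function $\zeta_0$ has no zero in $[r_1,\infty)$ and at most one zero in $(0,r_1)$. By \eqref{flux}, it changes sign. Thus, it is positive on $(0,r_0)$ and negative on $(r_0,\infty)$ for some $r_0<r_1$. Lemma \ref{lem-nodal} on $(0,r_0)$ shows that $\zeta_0$ is not $\mathcal O(r^{\kappa_+})$, so $K_0>0$.

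The function $m\zeta_0'$ vanishes at both ends, and its derivative $-2mu^2\zeta_0$ is first negative and then positive. Hence, $\zeta_0'<0$. Finally, \eqref{flux} and the monotonicity of $u$ give
$$
u(r_0)^2\int_0^\infty m\zeta_0\,dr=\int_0^\infty m\zeta_0\big(u(r_0)^2-u^2\big)dr<0,
$$
as claimed.
\end{proof}

Since $K_0\neq0$, there is a unique admissible solution $\zeta_1$ with $c=1$ such that $\zeta_1=\mathcal O(r^{\kappa_+})$ as $r\to0$. The following inequality is the Vakhitov--Kolokolov condition $\langle\mathcal L_\infty^{-1}u,u\rangle<0$.

\begin{lemma}\label{lem-zeta1}
We have $\zeta_1'<0$ on $(0,\infty)$ and $\int_0^\infty m\zeta_1\,dr>0$.
\end{lemma}

\begin{proof}
For a solution of \eqref{eqzeta}, the function $p:=-\zeta'/r$ satisfies
$$
\dot p+(d-2q)p+c=2u^2\zeta.
$$
Differentiating, eliminating $\zeta$, and using $\dot q=q^2-(d-2)q+y+V$, we get
\begin{equation}\label{eqp}
\ddot p+d\,\dot p=2q\,(Up-c),
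\end{equation}
with $U$ given by \eqref{coeffs}. Let $p_0>0$ and $p_1$ correspond to $\zeta_0$ and $\zeta_1$. Then
$$
\frac{d}{d\tau}\big[r^d(p_0\dot p_1-p_1\dot p_0)\big]=-2qr^dp_0<0.
$$
The bracket tends to zero as $r\to\infty$, because $p_0,\dot p_0$ have Gaussian decay and $p_1,\dot p_1$ are bounded. Hence, it is positive and $p_1/p_0$ is strictly increasing. Since $p_1/p_0\to0$ as $r\to0$, we conclude that $p_1>0$, that is, $\zeta_1'<0$.

By \eqref{flux}, $\zeta_1$ is positive somewhere. Being decreasing, it is not $\mathcal O(r^2)$ at the origin, so $\zeta_1\sim K_1r^{\kappa_+}$ with $K_1>0$. Lemma \ref{lem-nodal} now gives
\begin{equation}\label{positive}
\zeta_1>0\qquad\text{for }0<\rho\leq d/2.
\end{equation}

We claim that $\dot p_1<0$ everywhere. This holds near the origin. At a first zero of $\dot p_1$, we would have $\ddot p_1\geq0$, and so $Up_1\geq1$ by \eqref{eqp}. By Lemma \ref{lem-coeffs}, both $U$ and $\dot U$ are positive from this point on. Hence, $Up_1$ increases strictly as long as $\dot p_1\geq0$, while $r^d\dot p_1$ increases as long as $Up_1>1$. Thus, $p_1$ would increase forever. This contradicts $p_1=\mathcal O(r^{-2})$ at infinity and proves the claim.

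Since $d\zeta_1/d\rho=-p_1/2$, the function $\zeta_1$ is convex in $\rho$. Integrating $(rm)'=(d-2q)m$ and using $q>\rho$, we see that the average of $\rho$ with respect to $m\,dr$ is less than $d/2$. By Jensen's inequality and \eqref{positive}, the average of $\zeta_1$ is positive.
\end{proof}

By Lemmas \ref{lem-zeta0} and \ref{lem-zeta1}, the function $\zeta:=\zeta_1+\gamma\zeta_0$ has zero average for a unique $\gamma$, and this $\gamma$ is positive. We obtain the following conclusion.

\begin{corollary}\label{cor-zeta}
Equation \eqref{eqzeta} with $c=1$ has a strictly decreasing admissible solution $\zeta$ such that $\int_0^\infty m\zeta\,dr=0$ and $\zeta\sim Kr^{\kappa_-}$ as $r\to0$, with $K>0$.
\end{corollary}

\section{Construction of the weight}\label{sec-weight}

With $\zeta$ given by Corollary \ref{cor-zeta}, we define
\begin{equation}\label{weight}
\xi(r):=\frac{1}{m(r)}\int_0^rm\zeta\,dr'=-\frac{1}{m(r)}\int_r^\infty m\zeta\,dr',\qquad \psi(r):=\int_1^r\xi\,dr'.
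\end{equation}
Then $\zeta=\xi'+\alpha\xi$, and \eqref{eqzeta} becomes
\begin{equation}\label{third}
\xi'''+2\alpha\xi''+(2\alpha'+\alpha^2+2u^2)\xi'+A\xi=1.
\end{equation}
Since $d-2+\kappa_-=2-\kappa_+>0$, we have
\begin{equation}\label{xi-origin}
\xi\sim\frac{K}{2-\kappa_+}\,r^{1+\kappa_-},\qquad \xi'\sim\frac{K(1+\kappa_-)}{2-\kappa_+}\,r^{\kappa_-}\qquad\text{as }r\to0.
\end{equation}
At infinity, $\xi=\mathcal O(r^{-1}\log r)$, and $\alpha'$ is bounded by \eqref{qdot}. The relation $\xi'=\zeta-\alpha\xi$, its derivative, and \eqref{third} then give, for $0\leq j\leq3$,
\begin{equation}\label{xi-bounds}
\xi^{(j)}=\mathcal O(r^{1+\kappa_--j})\ \text{ as }r\to0,\qquad \xi^{(j)}=\mathcal O(r^{j-1}\log r)\ \text{ as }r\to\infty.
\end{equation}
In particular, Lemma \ref{lem-virial} applies to $\psi$ with $\beta=-2-\kappa_-\in(2,d-6)$.

\begin{lemma}\label{lem-signs}
The weight satisfies $\psi'>0$, $\Delta\psi>0$, and $\psi''<0$ on $(0,\infty)$.
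\end{lemma}

\begin{proof}
Since $\zeta$ is decreasing, Lemma \ref{lem-cross} applied to $m\xi$ gives $\psi'=\xi>0$.

\medskip
\emph{Proof of $\Delta\psi>0$.} We have $\Delta\psi=\zeta+2q\xi/r$, which is positive wherever $\zeta\geq0$. By \eqref{qdot}, $\dot q<4\rho<dq$, and therefore
$$
-\Big(\frac{rm}{2q}\Big)'=\frac{m}{2q}\Big(2q-d+\frac{\dot q}{q}\Big)<m.
$$
If $\zeta(r)<0$, then this inequality and the monotonicity of $\zeta$ give
$$
m(r)\xi(r)>|\zeta(r)|\int_r^\infty m\,dr'>|\zeta(r)|\,\frac{rm(r)}{2q(r)},
$$
so that $\Delta\psi(r)>0$ again.

\medskip
\emph{Proof of $\psi''<0$.} Let
$$
Q:=(m\xi'')'-mB\xi'=m\big(\xi'''+\alpha\xi''+(3\alpha'+2u^2)\xi'\big).
$$
Direct differentiation gives
$$
\frac{Q'}{m}=\xi''''+2\alpha\xi'''+(4\alpha'+\alpha^2+2u^2)\xi''+\big((2\alpha'+\alpha^2+2u^2)'+A\big)\xi'.
$$
Comparing this with the derivative of \eqref{third}, we obtain $Q'=-m\xi A'$. By \eqref{kappa} and \eqref{xi-bounds}, $Q=\mathcal O(r^{-1-\kappa_+})\to0$ as $r\to0$, and $Q\to0$ as $r\to\infty$. Since $r^4A'$ is increasing by Lemma \ref{lem-coeffs}, Lemma \ref{lem-cross} gives $Q>0$. Thus,
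\begin{equation}\label{maxpr}
(m\xi'')'>mB\xi',
\end{equation}
where $B>0$ by Lemma \ref{lem-coeffs}.

By \eqref{xi-origin}, $\xi'<0$ near the origin. At a first zero of $\xi'$, we would have $\xi''\geq0$. By \eqref{maxpr}, $m\xi''$ increases strictly as long as $\xi'\geq0$. Hence, $m\xi''$ would be positive and increasing for all larger $r$. This is impossible, because $m\xi''\to0$ as $r\to\infty$. Therefore, $\psi''=\xi'<0$ everywhere.
\end{proof}

\begin{lemma}\label{lem-identity}
Identity \eqref{identity} holds for every radial solution of \eqref{GP}, with the weight \eqref{weight}.
\end{lemma}

\begin{proof}
We complete two squares in \eqref{virial}. First,
$$
\int_{\R^d}\xi'|\partial_rw|^2dx=\int_{\R^d}\xi'u^2\Big|\partial_r\frac wu\Big|^2dx-\int_{\R^d}\frac{\xi''u'+\xi'\Delta u}{u}\,|w|^2dx,
$$
where the boundary term at the origin is $\mathcal O(r^{2-\kappa_+})$ and vanishes. Second,
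$$
|w|^4=(|w|^2-u^2)^2+2u^2|w|^2-u^4.
$$
Consequently,
$$
I''(t)=\int_{\R^d}\Delta\psi\,u^4dx-\int_{\R^d}\mathcal C\,|w|^2dx-\mathcal R(w),
$$
where
$$
\mathcal C:=\Delta^2\psi+4r\xi+\frac{4u'}{u}\xi''+4(r^2-\lambda-u^2)\xi'+2u^2\Delta\psi.
$$
We substitute
$$
\Delta\psi=\xi'+\frac{d-1}{r}\xi,\qquad
\Delta^2\psi=\xi'''+\frac{2(d-1)}{r}\xi''+\frac{(d-1)\ell}{r^2}\xi'-\frac{(d-1)\ell}{r^3}\xi.
$$
By \eqref{alpha} and \eqref{coeffs}, $\mathcal C$ coincides with the left-hand side of \eqref{third}, so $\mathcal C=1$.

It remains to compute the constant term. We have
$$
r^{d-1}u^4\,(2\zeta-\Delta\psi)=(r^{d-1}u^4\xi)',
$$
and $r^{d-1}u^4\xi$ vanishes at both ends, being $\mathcal O(r^{-\kappa_+})$ at the origin. Hence, \eqref{flux} gives
$$
\int_{\R^d}\Delta\psi\,u^4dx=2\int_{\R^d}\zeta u^4dx=\int_{\R^d}u^2dx=M_\infty,
$$
which completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

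Let $d\geq13$, let $w$ be a radial solution of \eqref{GP}, and set $J(t):=-\int_{\R^d}\psi|w|^2dx$ with the weight \eqref{weight}. By Lemmas \ref{lem-signs} and \ref{lem-identity},
\begin{equation}\label{J}
J''(t)=M(w)-M_\infty+\mathcal R(w(t)),\qquad \mathcal R(w(t))>0.
\end{equation}
The inequality is strict because $w(t)$ is bounded and $\uu_\infty$ is not.

\begin{lemma}\label{lem-J}
If $T_+=\infty$, then $J$ is bounded above on $[0,\infty)$.
\end{lemma}

\begin{proof}
We have $\psi\geq0$ for $r\geq1$. For $r\leq1$, Lemma \ref{lem-signs} and \eqref{xi-origin} give $|\psi|\leq Cr^{2+\kappa_-}$ and $\Delta\psi\geq C^{-1}r^{\kappa_-}$. Hence, $|\psi|\uu_\infty^2$ and $\psi^2/\Delta\psi$ are integrable on $B_1$. By the Cauchy--Schwarz inequality,
$$
J\leq\int_{B_1}|\psi|\,\uu_\infty^2\,dx+\int_{B_1}|\psi|\,\big||w|^2-\uu_\infty^2\big|\,dx\leq C+C\sqrt{\mathcal R(w)}.
$$
By \eqref{J}, there exist $J_*>0$ and $c_*>0$ such that $J''\geq c_*J^2$ whenever $J\geq J_*$. If $J$ were unbounded above, there would be a time at which $J\geq J_*$ and $J'\geq0$. From that time on, $J$ would increase and satisfy $J''\geq c_*J^2$. It would then become infinite in finite time, which contradicts $T_+=\infty$.
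\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Equation \eqref{GP} is invariant under $w(t)\mapsto\overline{w(-t)}$, so Lemma \ref{lem-J} also holds backward in time.

If $M(w)>M_\infty$, then $J''\geq M(w)-M_\infty>0$ by \eqref{J}. Such a function is not bounded above on any half-line, and (i) follows. If $M(w)=M_\infty$, then $J$ is strictly convex. Such a function is not bounded above on $\R$, and (ii) follows.

The standing wave $e^{-i\lambda(b)t}\uu_b$ is a global radial solution. Hence, $M(\uu_b)<M(\uu_\infty)$ for every ground state and for every limit $\uu_\infty$ given by Proposition \ref{prop-limit}. Since $\uu_\infty$ is an $L^2$ limit of ground states, its mass equals the supremum of the masses of the ground states. This number is the same for all subsequential limits, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Integrating \eqref{J} twice, we get
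\begin{align*}
T\int_0^T\mathcal R(w(t))\,dt&\leq\int_0^{2T}(2T-t)\,\mathcal R(w(t))\,dt\\
&=2T^2\big(M_\infty-M(w)\big)+J(2T)-J(0)-2TJ'(0).
\end{align*}
By Lemma \ref{lem-J},
\begin{equation}\label{average}
\limsup_{T\to\infty}\frac1T\int_0^T\mathcal R(w(t))\,dt\leq2\big(M_\infty-M(w)\big).
\end{equation}

It remains to bound the distance to $\uu_\infty$ in terms of $\mathcal R$. On $(0,R]$, the functions $-\psi''$ and $\Delta\psi$ are bounded below by a positive constant. Moreover, $\uu_\infty$ is comparable to $r^{-1}$ and $|\uu_\infty'|\leq Cr^{-2}$ there. Let $g:=w/\uu_\infty$. By Hardy's inequality for $g-g(R)$,
\begin{align*}
\|w-g(R)\uu_\infty\|_{H^1(B_R)}^2&\leq C\int_0^R\big(r^{d-3}|g'|^2+r^{d-5}|g-g(R)|^2\big)dr\\
&\leq C\int_0^Rr^{d-3}|g'|^2dr\leq C\,\mathcal R(w).
\end{align*}
Since $\big||w|-\uu_\infty\big|\leq\big||w|^2-\uu_\infty^2\big|/\uu_\infty(R)$ on $B_R$, we also have
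$$
\big||g(R)|-1\big|\,\|\uu_\infty\|_{L^2(B_R)}\leq\|w-g(R)\uu_\infty\|_{L^2(B_R)}+\big\||w|-\uu_\infty\big\|_{L^2(B_R)}\leq C\sqrt{\mathcal R(w)}.
$$
Choosing $\vartheta$ so that $g(R)=e^{i\vartheta}|g(R)|$, we obtain $\|w-e^{i\vartheta}\uu_\infty\|_{H^1(B_R)}^2\leq C\,\mathcal R(w)$. The theorem follows from \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Let $d\geq6$ and apply Lemma \ref{lem-virial} with $\psi=r$. The function $I(t)=\int_{\R^d}r|w|^2dx$ satisfies
$$
I''(t)+M(w)=\int_{\R^d}\Big[\Big(\frac{(d-1)(d-3)}{r^3}+1-4r\Big)|w|^2-\frac{d-1}{r}|w|^4\Big]dx.
$$
Maximizing the integrand over $|w|^2\geq0$, we bound the right-hand side by
$$
M_d:=\int_{\R^d}\frac{r}{4(d-1)}\Big(\frac{(d-1)(d-3)}{r^3}+1-4r\Big)_+^2dx.
$$
This integrand has compact support and is $\mathcal O(r^{-5})$ at the origin, so $M_d$ is finite for $d\geq6$. If $M(w)>M_d$, then $I''\leq M_d-M(w)<0$. Since $I\geq0$, both $T_-$ and $T_+$ are finite.
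\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-limit}}\label{app}

Let $\Psi_b(\tau):=e^\tau\uu_b(e^\tau)$ and $V_b:=\lambda(b)e^{2\tau}-e^{4\tau}$. Then
$$
\ddot\Psi_b+(d-4)\dot\Psi_b-(d-3)\Psi_b+\Psi_b^3=-V_b\Psi_b.
$$
The function $\mathcal E_b:=\frac12\dot\Psi_b^2+\frac14(\Psi_b^2-d+3)^2$ satisfies
\begin{equation}\label{energy-EF}
\dot{\mathcal E}_b=-(d-4)\dot\Psi_b^2-V_b\Psi_b\dot\Psi_b\leq C(e^{2\tau}+e^{4\tau})(1+\mathcal E_b),
\end{equation}
with $C$ independent of $b$, and $\mathcal E_b\to(d-3)^2/4$ as $\tau\to-\infty$. Hence, $\Psi_b$ and $\dot\Psi_b$ are bounded on each half-line $(-\infty,\tau_0]$, uniformly in $b$. Along a subsequence, $\lambda(b)\to\lambda_\infty\in[d-4,d]$ and $\Psi_b\to\Psi_\infty$ in $C^2_{\rm loc}(\R)$. The function $\uu_\infty(r):=r^{-1}\Psi_\infty(\log r)$ is a nonnegative nonincreasing solution of \eqref{stat}.

By continuous dependence on parameters, $b^{-1}\uu_b(r/b)$ converges in $C^1_{\rm loc}$ to the radial solution of $\Delta f+f^3=0$ with $f(0)=1$. By Lemma 6.1 in \cite{BFPS}, the function $\Theta(\tau):=e^\tau f(e^\tau)$ satisfies $(\Theta,\dot\Theta)\to(\sqrt{d-3},0)$ as $\tau\to+\infty$. Thus, $\mathcal E_b(\tau_1-\log b)$ tends to zero if we let first $b\to\infty$ and then $\tau_1\to+\infty$. Integrating \eqref{energy-EF} from $\tau_1-\log b$ to $\tau$ and taking these two limits gives
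$$
1+\mathcal E_\infty(\tau)\leq\exp\big(C(e^{2\tau}+e^{4\tau})\big).
$$
Hence, $\mathcal E_\infty\to0$ as $\tau\to-\infty$, which is \eqref{origin}. In particular, $\uu_\infty$ is not identically zero, and so it is positive by uniqueness for the initial-value problem.

Finally, $\uu_b(r)\leq\uu_b(1)\leq C$ for $r\geq1$. Hence, $e^{-r^2/4}$ is a supersolution for the operator $-\Delta+r^2-\lambda(b)-\uu_b^2$ outside a ball that does not depend on $b$. The maximum principle gives $\uu_b\leq Ce^{-r^2/4}$ for $r\geq1$, and integration of \eqref{stat} gives $|\uu_b'|\leq Cre^{-r^2/4}$ there. Since $\uu_b\leq C/r$ for $r\leq1$, convergence in $L^2(\R^d)$ follows by dominated convergence.

\end{document}
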